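\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\def\R{\mathbb R}
\def\HH{\mathbb H}
\def\p{\partial}
\def\om{\omega}
\def\e{\varepsilon}
\def\dv{\operatorname{div}}

\begin{document}
\title{Finite-time collapse in the strong Hall limit of the viscous resistive Hall-MHD system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When the Hall parameter tends to infinity, the magnetic field of the resistive Hall-MHD system is constrained to diffuse through magnetostatic equilibria, as in the model of Grad and Hogan. We prove that in this limit every nonzero finite-energy perturbation of a uniform field collapses. Its energy vanishes in finite time, its amplitude stays bounded below, and all H\"older norms blow up. This holds in two and three dimensions, for data of any size and without symmetry. In the plane we construct an unforced, finite-energy, backward self-similar solution of the limit equations, whose current grows like $(T-t)^{-1/2}$. Blow-up at a fixed Hall parameter is not proved.
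\end{abstract}

\section{Introduction and main results}

This paper is about singularities caused by the Hall effect in the presence of full Laplacian resistivity. With Hall parameter $h>0$, the incompressible Hall-MHD system reads
\begin{equation}\label{hmhd}
\begin{cases}
\p_tu+u\cdot\nabla u+\nabla\pi=B\cdot\nabla B+\Delta u,\\
\p_tB-\nabla\times(u\times B)+h\,\nabla\times(J\times B)=\Delta B,\\
\dv u=\dv B=0,\qquad J=\nabla\times B .
\end{cases}
\end{equation}
The velocity $u$ and the magnetic field $B$ have three components and depend on $x\in\R^d$, $d=2$ or $3$. The plasma is placed in a uniform field:
\[
B=e_1+b,\qquad b(t)\in L^2(\R^d).
\]
As $h\to\infty$ the Lorentz force must become a gradient, and the electron velocity $v=u-hJ$ becomes a Lagrange multiplier. The formal limit is
\begin{equation}\label{gh}
\p_tB-\nabla\times(v\times B)=\Delta B,\qquad \nabla\times(J\times B)=0,\qquad \dv v=\dv B=0 .
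\end{equation}
This is the incompressible form of the resistive diffusion model of Grad and Hogan \cite{gh,ghs}.

For \eqref{hmhd}, weak solutions and local or small strong solutions were constructed in \cite{adfl,cdl}. Chae and Schonbek \cite{cs} and Weng \cite{weng} found that, without a mean field, solutions decay like those of the heat equation. Weng also proved that small solutions are analytic, and Jung and Shin \cite{js} recently obtained eventual regularity for $d=2$. Chae and Weng \cite{cw} proved that smooth solutions break down when the resistivity is removed. The forced Navier--Stokes singularities of \cite{oai,lr} solve the forced version of \eqref{hmhd} with $B=0$, so they give no information on the Hall term. The self-similar X-point collapses of Hall-MHD (see \cite{briz}) have infinite energy. For diffusion through equilibria, the closest result known to us is Low's explosive force-free solution \cite{low}. It is one-dimensional, has infinite energy, and uses a compressible flow.

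We write $\|\cdot\|_p$ for the $L^p$ norm and $[\,\cdot\,]_\alpha$ for the H\"older seminorm. An \emph{equilibrium} is a field $B=e_1+b$ with $b\in H^1(\R^d)$, $\dv b=0$ and $\nabla\times(J\times B)=0$. A \emph{quasi-static evolution} on $[0,T_0]$ is a field with $b\in C([0,T_0];L^2)\cap L^2(0,T_0;H^1)$ which is an equilibrium at almost every time and satisfies
\begin{equation}\label{en}
\|b(t)\|_2^2+2\int_s^t\|\nabla b\|_2^2\,dt'\le\|b(s)\|_2^2,\qquad 0\le s\le t\le T_0 .
\end{equation}
Regular decaying solutions of \eqref{gh} satisfy \eqref{en} with equality, because $\int v\cdot(J\times B)\,dx=0$.

\begin{theorem}[Every evolution collapses]\label{t1}
There is $c=c(d)>0$ such that every quasi-static evolution with $b_0=b(0)\ne0$ has the following properties.
\begin{enumerate}[(1)]
\item $\|b(t)\|_2^{4/d}\le(\|b_0\|_2^{4/d}-ct)_+$. In particular $b$ vanishes at some time if $T_0\ge c^{-1}\|b_0\|_2^{4/d}$.
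\item Let $T$ be the first time at which $b$ vanishes. For almost every $t<T$ and all $\alpha\in(0,1]$,
\[
\|b(t)\|_\infty\ge c,\qquad \|J(t)\|_d\ge c,\qquad [B(t)]_\alpha\ge c\,\|b(t)\|_2^{-2\alpha/d}.
\]
The last bound tends to infinity as $t\uparrow T$.
\item If \eqref{en} is an equality, then $\int_t^T\|J\|_\infty^2\,dt'=\infty$ for every $t<T$.
\end{enumerate}
\end{theorem}

Thus the uniform field is the only global regular evolution, and smaller data have a shorter bound on their lifespan. This is the opposite of the small-data picture in \cite{cs,weng}. The consequence for \eqref{hmhd} is as follows. It is of interest when $B_0$ is an equilibrium, so that no initial layer is forced.

\begin{theorem}[The strong Hall limit]\label{t2}
Let $(u_0,b_0)\in H^3$ be divergence free, $b_0\neq0$, and $T_0\ge c^{-1}\|b_0\|_2^{4/d}$. Let $(u_n,e_1+b_n)$ be strong solutions of \eqref{hmhd} on $[0,T_0]$ with these data and with $h=h_n\to\infty$. Suppose that $b_n$ is uniformly bounded and converges in $C([0,T_0];L^2)$. Then the limit is a quasi-static evolution, and
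\[
\sup_{t\le T_0}[b_n(t)]_\alpha\to\infty\qquad\text{for every }\alpha\in(0,1].
\]
No sequence of strong solutions with these data and $h_n\to\infty$ has $b_n$ convergent in $C([0,T_0];L^2\cap L^\infty)$.
\end{theorem}

Most of the paper is devoted to constructing a solution of \eqref{gh} that exists up to the collapse. Put $\nabla^\perp=(-\p_2,\p_1)$. For a planar field $B=\nabla^\perp\Psi$, the system \eqref{gh} follows from
\begin{equation}\label{gh2}
\p_t\Psi+v\cdot\nabla\Psi=\Delta\Psi,\qquad \dv(B\,\Delta\Psi)=0,\qquad\dv v=0 .
\end{equation}

\begin{theorem}[Self-similar collapse]\label{t3}
There is a function $\psi(y)=\phi(y)-y_2$ on $\R^2$, with $\Delta\phi\not\equiv0$ bounded and compactly supported and $\nabla\phi\in H^1\cap L^\infty$, such that
\[
\Psi(x,t)=\ell\,\psi(x/\ell),\qquad \ell=\sqrt{2(T-t)},
\]
has the following properties.
\begin{enumerate}[(1)]
\item $B=\nabla^\perp\Psi$ is a quasi-static evolution with equality in \eqref{en}.
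\item There are a closed null set $\Sigma\subset\R$ and a function $\beta$ such that $\psi$ and $\beta$ are smooth on $\{\psi\notin\Sigma\}$, and \eqref{gh2} holds classically there with $v=\ell^{-1}(\nabla^\perp\beta)(x/\ell)$. The remaining field lines carry no source: there are smooth divergence-free $v_n$ with
\[
\p_t\Psi+v_n\cdot\nabla\Psi-\Delta\Psi\to0\quad\text{in }L^p_{\rm loc}(\R^2\times[0,T))\text{ for all }p<\infty .
\]
\item $\|B(t)\|_\infty$ and $(T-t)^{1/2}\|J(t)\|_\infty$ are positive constants. Moreover $B_1(0,t)\le-1$ for all $t<T$, whereas $B(x,t)\to e_1$ as $t\uparrow T$ for each $x\ne0$.
\end{enumerate}
\end{theorem}

The solution is a pair of magnetic islands that shrinks to a point. It shows that the exponent $2$ in Theorem \ref{t1}(3) cannot be lowered when $d=2$. As usual for this model, $v$ may be singular on separatrices.

We stress what is not proved. These theorems do not decide whether \eqref{hmhd} blows up for a fixed $h$. Convergence is a hypothesis in Theorem \ref{t2}, and we do not show that the solution of Theorem \ref{t3} is a limit of solutions of \eqref{hmhd}.

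Theorem \ref{t1} rests on a virial identity. Related identities give Liouville theorems for steady flows \cite{nad} and exclude small travelling waves of dispersive equations \cite{bgs}. The profile in Theorem \ref{t3} is found by a degree argument that starts from the Lamb--Chaplygin dipole and uses Burton's uniqueness theorem \cite{bur}. Its current is not known to be a single-valued function of $\psi$, so the usual moving plane method is unavailable. We use instead an infinitesimal, weighted form of Brock's continuous symmetrization \cite{brock}. Section 2 contains the proofs of Theorems \ref{t1} and \ref{t2}, and Section 3 that of Theorem \ref{t3}.

\section{Proof of Theorems \ref{t1} and \ref{t2}}

\subsection{Proof of Theorem \ref{t1}}

For an equilibrium put $\Pi=\Delta^{-1}\p_i\p_j(b_ib_j)$, so that $\|\Pi\|_{3/2}\le C\|b\|_3^2$. The field $B\cdot\nabla b-\nabla\Pi$ is curl free, divergence free and in $L^2+L^{3/2}$. Hence it vanishes, and
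\begin{equation}\label{eq}
B\cdot\nabla b=\nabla\Pi,\qquad J\times B=\nabla P,\qquad P=\Pi-b_1-\tfrac12|b|^2 .
\end{equation}

\begin{lemma}\label{l1}
Every equilibrium satisfies $\|b\|_2^2\le C\|b\|_3^3$. If $J\in L^\infty$, then also $|\{J\ne0\}|\le\|b\|_2^2$.
\end{lemma}

\begin{proof}
Multiply the first equation of \eqref{eq} by $\chi b$, where $\chi=x_1\zeta(x/R)$ and $\zeta\in C_c^\infty$ equals $1$ near $0$. This gives $\int|b|^2B\cdot\nabla\chi=2\int\Pi\,b\cdot\nabla\chi$. As $R\to\infty$, $\nabla\chi$ stays bounded and tends to $e_1$. Therefore
\[
\int|b|^2=\int(2\Pi-|b|^2)\,b_1\le C\|b\|_3^3 .
\]

Now let $J\in L^\infty$. Then $B$ is bounded and continuous, and $P\in H^1$. Since $B\cdot\nabla P=J\cdot\nabla P=0$, the fields $F(P)B$ and $F(P)J$ are divergence free for $F\in C^1_b$. By bounded convergence, so are $1_{\{|P|>\e\}}B$ and $1_{\{P=0\}}J$.

We have $J\times B=0$ a.e.\ on $\{P=0\}$ and $J=0$ a.e.\ on $\{B=0\}$. Thus $1_{\{P=0\}}J=\lambda B$, with $\lambda=0$ outside $\{P=0,\,B\ne0\}$. On the open set $\{B\ne0\}$ the function $\lambda$ is locally bounded and $\dv(\lambda B)=0$. Bounded solutions of a transport equation with a divergence-free Sobolev field can be renormalized \cite{dl}, so $1_{\{|\lambda|>\e\}}B$ is divergence free on that set. It is then divergence free on $\R^d$. Indeed, cutting it off where $|B|\le\delta$ produces an error bounded by $C|\nabla B|1_{\{\delta\le|B|\le2\delta\}}$, which tends to zero in $L^1_{\rm loc}$.

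The disjoint union $S=\{|P|>\e\}\cup\{|\lambda|>\e\}$ has finite measure, because $P,J,b\in L^2$. So $1_SB$ is integrable and divergence free, and $\int_SB_1=0$. It follows that $|S|=-\int_Sb_1\le|S|^{1/2}\|b\|_2$. Let $\e\to0$.
\end{proof}

Combine the lemma with the interpolation inequalities
\[
\|b\|_3^3\le\|b\|_2^2\|b\|_\infty,\qquad \|b\|_3^3\le C\|b\|_2^2\|J\|_d,\qquad \|b\|_3^3\le C\|b\|_2^{3-d/2}\|\nabla b\|_2^{d/2}.
\]
For an equilibrium with $b\ne0$ we obtain
\begin{equation}\label{low}
\|b\|_\infty\ge c,\qquad\|J\|_d\ge c,\qquad\|\nabla b\|_2^2\ge c\|b\|_2^{2-4/d}.
\end{equation}
The function $E(t)=\|b(t)\|_2^2$ is continuous and nonincreasing. By \eqref{en} and \eqref{low}, $(E^{2/d})'\le-c$ a.e.\ on $\{E>0\}$. This proves (1).

By \eqref{low}, $|b|\ge c/4$ on some ball of radius $(c/(4[b]_\alpha))^{1/\alpha}$. Comparing the energy in that ball with $E$ proves (2).

Under the hypothesis of (3), $E$ is absolutely continuous, and Lemma \ref{l1} gives $E'=-2\|J\|_2^2\ge-2\|J\|_\infty^2E$. Since $E(t)>0=E(T)$, Gronwall's inequality proves (3). \qed

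\subsection{Proof of Theorem \ref{t2}}

Write $B_n=e_1+b_n$ and let $b$ be the limit of $b_n$. The energy identity of \eqref{hmhd} bounds $(u_n,b_n)$ in $L^\infty_tL^2\cap L^2_tH^1$, independently of $h_n$. Along a subsequence, $u_n\rightharpoonup u$ and $b_n\rightharpoonup b$ in $L^2_tH^1$. Dividing the induction equation by $h_n$ gives $\nabla\times\dv(B_n\otimes B_n)\to0$ in distributions. So $B=e_1+b$ is an equilibrium at almost every time.

The Hall term does not contribute to the magnetic energy balance
\[
\|b_n(t)\|_2^2+2\int_s^t\|\nabla b_n\|_2^2=\|b_n(s)\|_2^2+2\int_s^t\!\!\int(B_n\cdot\nabla u_n)\cdot b_n .
\]
Since $B_n\otimes b_n\to B\otimes b$ in $L^2_{t,x}$, the last integral tends to
\[
-\int_s^t\!\!\int u\cdot(B\cdot\nabla b)=-\int_s^t\!\!\int u\cdot\nabla\Pi=0.
\]
Weak lower semicontinuity gives \eqref{en}, and Theorem \ref{t1} applies. A uniform H\"older bound along any subsequence would pass to $b$ and contradict part (2). Convergence in $C([0,T_0];L^2\cap L^\infty)$ would give $\|b(t)\|_\infty\to0$ as $t\uparrow T$, which also contradicts part (2). \qed

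\section{Proof of Theorem \ref{t3}}

\subsection{The profile equation}

From now on $x$ denotes the similarity variable, and subscripts on $\phi,\psi,w$ denote derivatives. With $\om=-\Delta\psi$, the first equation of \eqref{gh2} becomes
\begin{equation}\label{beta}
\nabla^\perp\psi\cdot\nabla\beta=\om-\psi+x\cdot\nabla\psi .
\end{equation}
Consider a closed field line $\Gamma$ across which $\psi$ increases inwards. Let $L$ be its length, $A$ the enclosed area and $\tau=\oint_\Gamma|\nabla\psi|^{-1}$ its period. Then
\begin{equation}\label{avg}
\oint_\Gamma\frac{x\cdot\nabla\psi}{|\nabla\psi|}=-2A .
\end{equation}
If $\om$ is constant on $\Gamma$, then \eqref{beta} is solvable on $\Gamma$ exactly when $\om=\psi+2A/\tau$.

We look for $\psi$ odd in $x_2$ and work in $\HH=\{x_2>0\}$. Its Green function satisfies
\begin{equation}\label{green}
G(x,y)=\frac1{4\pi}\log\Big(1+\frac{4x_2y_2}{|x-y|^2}\Big)\le\frac{x_2}{\pi}\min\Big\{\frac1{|x-y|},\frac{y_2}{|x-y|^2}\Big\}
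\end{equation}
and $|\nabla_xG|\le Cy_2|x-y|^{-2}$. Let $\om\ge0$ be bounded, of bounded support and even in $x_1$. Put
\[
\phi=G\om,\qquad\psi=\phi-x_2,\qquad D=\{x\in\HH:\psi>0\}.
\]
The set $D$ is bounded. The field $\nabla^\perp\psi$ is log-Lipschitz, so it has a unique flow. If $x\in D$ lies on a nonconstant periodic orbit, let $\Theta(x)$ be the ratio $A/\tau$ of that orbit. Otherwise let $\Theta(x)=0$. Define
\[
\mathcal T_\theta\,\om=\psi_++2\theta\,\Theta,\qquad0\le\theta\le1 .
\]
A \emph{profile} is a nonzero fixed point of some $\mathcal T_\theta$. We need one with $\theta=1$.

Since $\psi$ is superharmonic, a closed orbit in $D$ has its interior in $D$. A Jordan domain of inradius $\rho$ satisfies $A\le\rho L$ \cite{oss}. Hence, if $\rho$ is the inradius of $D$,
\begin{equation}\label{sup}
A\le\rho L,\qquad 0\le\mathcal T_\theta\,\om\le3\rho\|\nabla\psi\|_\infty .
\end{equation}

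We record three properties of a profile. Let $\Sigma_+$ consist of $0$ and the positive critical values of $\psi$. This set is compact. It is null, because the Morse--Sard theorem holds for functions in $W^{2,p}_{\rm loc}(\R^2)$ with $p>2$ \cite{dp}.

\smallskip
(a) For $0<c\notin\Sigma_+$, the minimum principle shows that each component of $\{\psi>c\}$ is bounded by a single closed orbit. On this orbit $\om$ is constant. These orbits fill $D$ up to a null set: on $\psi^{-1}(\Sigma_+)$ we have $\nabla\psi=0$ a.e., hence $\om=0$ a.e., whereas $\om>0$ in $D$. The coarea formula therefore gives
\begin{equation}\label{steady}
\int\om\,Z\cdot\nabla\psi=0\qquad\text{for every smooth divergence-free field }Z .
\end{equation}

(b) $\psi$ is smooth on $\{\psi\notin\Sigma_+\}$. It is harmonic where it is negative. Near one of the orbits in (a), $\om=f(\psi)$ with $f(c)=c+2\theta A(c)/\tau(c)$. If $\psi\in C^{k,\alpha}$ there, then $f\in C^{k-1,\alpha}$, and so $\psi\in C^{k+1,\alpha}$.

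(c) Let $(s,z)$ be $(x_1,x_2)$ or $(x_2,x_1)$. For almost every $z$, all zeros of $\psi_s(\cdot,z)$ in $\{\psi\notin\Sigma_+\}$ are simple. To see this, note that the components of that set are annuli of closed orbits and the connected unbounded set $\{\psi<0\}$. On each of them $\psi_s$ is a nontrivial solution of a linear equation $\Delta\psi_s+a\psi_s=0$ with $a$ smooth. The points where $\psi_s$ and $\nabla\psi_s$ both vanish are thus isolated \cite{hw}. The rest of the nodal set is a smooth curve, and we apply Sard's theorem to the function $z$ on it.

\subsection{The shape of a profile}

Fix a profile and let $H=\sup_Dx_2$. We treat two cases together:
\begin{center}
(I) $(s,z)=(x_1,x_2)$ and $\lambda=0$;\qquad (II) $(s,z)=(x_2,x_1)$ and $\lambda>H/2$.
\end{center}
A \emph{chord} of a function $w$ at level $c$ is a segment $[a,b]\times\{z\}$ with $w=c$ at its ends and $w>c$ in between. Its midpoint is $m=(a+b)/2$. It is \emph{transversal} if $w_s\ne0$ at both ends.

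\begin{lemma}\label{chord}
Every transversal chord of $\psi$ with $m>\lambda$ satisfies $\psi_s(a,z)=-\psi_s(b,z)$.
\end{lemma}

\begin{proof}
\emph{Step 1: approximation.} Let $\om$ be supported in $\{|x|<R\}$ and put $V(m)=(m-\lambda)_+^2$. We work in a rectangle $Q$ whose interior contains the given chord.

In case (I), take $Q=[-S,S]\times[z_0,z_1]$ with $z_0>0$ and $z_1\ge5R$. We have $\phi_1<0$ for $x_1\ge R$. Also $\phi/x_2$ is positive and continuous on $\overline\HH$ and tends to zero at infinity. So we can choose $S$, independently of $z_0$, such that each $\psi(\cdot,z)$ has its minimum on $[-S,S]$ only at $\pm S$.

In case (II), take $Q=[0,S]\times[z_0,z_1]$ so large that $\psi_s<0$ on the three sides other than $s=0$, and each $\psi(\cdot,z)$ has its minimum only at $S$.

Let $w$ be a polynomial, even in $x_1$ and close to $\psi$ in $W^{2,4}(Q)\subset C^1(Q)$. We count only chords contained in $Q$. Then
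\begin{equation}\label{ends}
V(m)=0\quad\text{for every chord of $w$ that reaches an end of the $s$-interval.}
\end{equation}
In case (I) such a chord is $[-S,S]$. In case (II) it starts at $s=0$ and its level is $o(1)$. Since $\psi<0$ for $x_2>H$, it ends below $H+o(1)$.

\emph{Step 2: an inequality for $w$.} For a chord write $[F]=F(b,z)-F(a,z)$. Put $q=\frac12|\nabla w|^2$ and define
\[
W(c,z)=(W^c,W^z)=\sum V(m)\,\big([q],\,[w_z]\big),
\]
summing over the chords at level $c$ on the line $z$. Since $w$ is a polynomial, we can remove finitely many values of $z$ so that, on each remaining interval, the critical points of $w(\cdot,z)$ are analytic in $z$. We can also arrange that the critical values and end values of $w(\cdot,z)$ form finitely many disjoint analytic graphs $c=\gamma(z)$.

Between the graphs, $W$ is smooth and bounded. An endpoint $a(c,z)$ satisfies $a_c=1/w_s$ and $a_z=-w_z/w_s$, and so $\p_c[q]+\p_z[w_z]=[\Delta w]$. Put $\sigma_a=w_s(a,z)>0$ and $\sigma_b=-w_s(b,z)>0$. A direct computation gives
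\[
m_c[q]+m_z[w_z]=\frac14\Big(\frac1{\sigma_a}+\frac1{\sigma_b}\Big)\big((\sigma_a-\sigma_b)^2+[w_z]^2\big).
\]
Consequently, between the graphs,
\begin{equation}\label{divW}
\dv_{c,z}W\ge\sum\Big(V(m)[\Delta w]+V'(m)\frac{(\sigma_a-\sigma_b)^2}{4\sigma_a}\Big).
\end{equation}

The flux of $W$ through a graph is
\[
W^c-\gamma'W^z=\sum V(m)[k],\qquad k=\tfrac12\big(w_s^2+(w_z-\gamma')^2\big)\ge0 .
\]
At a critical point of level $\gamma(z)$ we have $w_z=\gamma'$, so $k=0$. We claim that the flux from above is at least the flux from below.

Let $[a,b]$ be a component of $\{w(\cdot,z)\ge\gamma(z)\}$, and suppose first that it does not reach an end of the $s$-interval. Seen from below it is one chord, with midpoint $m$. Seen from above it splits at its interior critical points of level $\gamma(z)$. Let $m_-\le m\le m_+$ be the midpoints of the first and last pieces. The contribution to the jump is
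\[
\big(V(m)-V(m_-)\big)k(a)+\big(V(m_+)-V(m)\big)k(b)\ge0 .
\]
A component that is a single point contributes nothing. If the component reaches an end, it contributes nothing from below. From above, by \eqref{ends}, it contributes only terms $V(m)k(b)\ge0$. This proves the claim.

Let $V_w(s,z)=V(m)$ if $w_s\ne0$ and $(s,z)$ is an end of a chord with midpoint $m$. Otherwise let $V_w=0$. Changing variables from $c$ to $s$ gives
\begin{equation}\label{cv}
\int\sum V(m)[F]\,dc=-\int V_w\,w_s\,F\,ds .
\end{equation}
In particular $\mathcal F_w(z):=\int W^z\,dc=-\int V_ww_sw_z\,ds$. This function is continuous in $z$ by dominated convergence, so the removed values of $z$ produce no boundary terms. Integrating \eqref{divW} over the regions between the graphs, we find
\begin{equation}\label{ineq}
\frac14\int V'(m)(\sigma_a-\sigma_b)^2\,da\,dz\le\int_QV_w\,w_s\,\Delta w+\mathcal F_w(z_1)-\mathcal F_w(z_0).
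\end{equation}
The left side is an integral over the left ends of transversal chords.

\emph{Step 3: the limit.} Let $w\to\psi$. On each line, almost every point with $\psi_s\ne0$ has a level that is neither a critical value nor an end value of $\psi(\cdot,z)$. At such points the chords converge. Dominated convergence and Fatou's lemma give \eqref{ineq} for $\psi$.

For almost every level, $[\om]=0$ on all chords of $\psi$. This is clear for negative levels and follows from (a) for positive ones. By \eqref{cv}, the integral over $Q$ vanishes.

In case (II) there are no chords on $z=z_0$ or $z=z_1$. In case (I), differentiating \eqref{green} shows that $\phi_{11}<0$ for $|x_1|\le R$ and $x_2\ge5R$. Hence all chords on $z=z_1$ have $m=0$. Moreover $\mathcal F_\psi(z_0)\to0$ as $z_0\to0$, since $\psi_1=0$ on $\p\HH$.

Thus $\sigma_a=\sigma_b$ for almost every transversal chord with $m>\lambda$. By continuity this holds for all of them.
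\end{proof}

\begin{lemma}\label{shape}
A profile satisfies $\psi_1\le0$ for $x_1>0$, $\psi_2(0,0)\ge1$, and $\psi(0,x_2)>0$ for $0<x_2<H$. In particular $D$ is connected and its closure contains the origin.
\end{lemma}

\begin{proof}
Suppose that $\psi$ has a \emph{valley} on some line, which means that for some $s_1<s_2$
\[
c(z):=\min_{s_1\le s\le s_2}\psi(s,z)<\min\{\psi(s_1,z),\psi(s_2,z)\}.
\]
This persists on an open interval of $z$. The function $c(z)$ is not constant there, since $\psi$ would otherwise violate the strong minimum principle in a rectangle. As $\Sigma_+$ is closed and nowhere dense, we can choose $z$ such that $c(z)\notin\Sigma_+$ and (c) holds.

Let $b>s_2$ be the right end of the component of $\{\psi(\cdot,z)\ge c(z)\}$ that contains $[s_1,s_2]$. It is not a local extremum, so $\psi_s(b,z)\neq0$ by (c). Let $a>s_1$ be the last point before $b$ at which $\psi=c(z)$. It is a local minimum, and it is nondegenerate by (c). As $c'\downarrow c(z)$, transversal chords at level $c'$ converge to $[a,b]$. Their left slopes tend to zero and their right slopes do not. Lemma \ref{chord} therefore forces
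\begin{equation}\label{valley}
a+b\le2\lambda .
\end{equation}

If $\psi$ is not nonincreasing in $x_1>0$, it has a valley in case (I) with $s_1=-s_2$. Evenness gives $a\ge0$, which contradicts \eqref{valley}.

The second assertion is the centre-speed bound of Choi, Jeong and Sim \cite{cjs}, and we include a proof. Let $g=\phi_2(\cdot,0)>0$. Integration by parts gives $\int\om=\int g$ and $\int\om\phi_2=\frac12\int g^2$. By \eqref{steady} with $Z=e_2$ these two numbers are equal. So $\max g\ge2$, and the maximum is at $x_1=0$ by the first assertion.

Finally suppose that $\psi(0,s_0)\le0$ with $0<s_0<H$. By the first two assertions there are $s_1\in(0,s_0)$ and $s_2>\max\{s_0,H-s_1/2\}$ at which $\psi(0,\cdot)>0$. This is a valley in case (II), with $a+b>H+s_1/2$. It contradicts \eqref{valley} for $\lambda=H/2+s_1/4$.
\end{proof}

\subsection{A priori bounds}

\begin{lemma}\label{bounds}
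All profiles, for all $\theta\in[0,1]$, are uniformly bounded and are supported in a fixed ball.
\end{lemma}

\begin{proof}
\emph{Step 1: integral identities.} Put $E=\int|\nabla\phi|^2$ and $\mu=\int x_2\om$. Since $-\Delta\psi\ge\psi>0$ in $D$, the set $D$ contains no disc whose first Dirichlet eigenvalue is less than $1$. So $\rho<3$.

Use the coarea formula on the orbits in (a), together with $A\le3L$ and $L^2\le\tau\oint|\nabla\psi|$. We get
\[
\int\Theta\psi=\frac12\int\psi_+^2,\qquad\int\Theta^2=\int_0^\infty\sum\frac{A^2}{\tau}\,dc\le9\int|\nabla\psi_+|^2 .
\]
Since $G$ is symmetric and homogeneous of degree zero, $\int\om\,x\cdot\nabla\phi=0$. With \eqref{avg} this gives
\begin{equation}\label{ids}
\mu=2\int\om\Theta,\qquad\int|\nabla\psi_+|^2=\int\om\psi=(1+\theta)\int\psi_+^2,\qquad E=\int\om\psi+\mu .
\end{equation}
Hence $E$, $\int\psi_+^2$ and $\int\om^2=\int|\nabla^2\phi|^2$ are comparable, and $\mu\le E$.

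By Lemma \ref{shape}, $\phi(0,r)\ge r$ for $r<H$, while $\phi(\pm r,0)=0$. Integrating the square of the angular derivative gives $H^2\le CE$.

We now suppose that $E$ is large and derive a contradiction.

\emph{Step 2: much of the profile lies far from $x_1=0$.} Tile $\HH$ by unit squares $Q$. By compactness of $H^1(Q)\subset L^2(Q)$ and $\psi_+\le\om$,
\[
\int_Q\psi_+^2\le\e\int_Q|\nabla\psi_+|^2+C_\e I_Q^2,\qquad I_Q=\int_Q\min\{x_2,1\}\,\om .
\]
If $Q$ lies above a height $Y\ge2$, then $G\ge c\log Y$ on $Q\times Q$. Since $E=\iint G\om\om$, such squares satisfy $\sum I_Q^2\le CE/\log Y$.

For the other squares, $I_Q\le C_Y$. Indeed, for $x\in Q$ the disc of radius $3$ about $(x_1,4)$ contains a point $x^*\notin D$. Then $\phi(x^*)\le7$, and $G(x^*,y)\ge c_Yy_2$ for $y\in Q$. Therefore
\[
\int_{|x_1|<2r}\psi_+^2\le\Big(C\e+\frac{C_\e}{\log Y}\Big)E+C_{\e,Y}(r+1).
\]
Choose $\e$ small and then $Y$ large. We obtain an absolute constant $\kappa>0$ such that, for $r=\kappa E$ and $E$ large,
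\begin{equation}\label{far}
\int_{x_1>2r}\psi_+^2\ge cE .
\end{equation}

\emph{Step 3: that part is nearly independent of $x_1$.} We have $\int_\R G\,dx_1=\min\{x_2,y_2\}$. By monotonicity in $x_1$,
\begin{equation}\label{mono}
\phi(x)\le\frac{\mu}{2x_1}\qquad\text{for }x_1>0 .
\end{equation}
So $\int_r^\infty|\phi_1|\,dx_1\le C$ on every horizontal line. On these half-lines apply Nash's inequality $\|F\|_2^2\le C\|F\|_1^{4/3}\|F'\|_2^{2/3}$ to $F=\phi_1$, for $x_2<E^{3/4}$. For $x_2>E^{3/4}\ge2H$, use the bound on $\nabla G$ and Minkowski's inequality. The result is
\begin{equation}\label{flat}
\int_{x_1>r}\phi_1^2\le C(E^{3/4})^{2/3}E^{1/3}+C\mu^2E^{-3/2}\le CE^{5/6}.
\end{equation}

\emph{Step 4: a long flat profile is not in equilibrium.} Let $\eta(x_1)$ increase smoothly from $0$ to $1$ on $[r,2r]$, with $|\eta'|\le C/r$. Apply \eqref{steady} with $Z=(\int_{-\infty}^{x_1}\eta,\,-\eta x_2)$. Integration by parts gives
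\[
-\int\eta x_2\om=\int\om\,Z\cdot\nabla\phi=\int\eta(\phi_1^2-\phi_2^2)-\int\eta'x_2\phi_1\phi_2 .
\]
Add $\int\eta\om\phi=\int\eta|\nabla\phi|^2+\int\eta'\phi\phi_1$ to obtain
\begin{equation}\label{loc}
\int\eta\,\om\psi=2\int\eta\,\phi_1^2+\int\eta'(\phi-x_2\phi_2)\phi_1 .
\end{equation}
The $L^2$ norm of $\phi-x_2\phi_2$ on $\{r<x_1<2r\}$ is at most $CrE^{1/2}$. Here we use Hardy's inequality for $x_2<r$, and the pointwise bound $C\mu/x_2$ for $x_2>r\geq 2H$. Now \eqref{far}, \eqref{flat} and \eqref{loc} give $cE\le CE^{11/12}$. Hence $E\le C$ for every profile.

\emph{Step 5: pointwise bounds.} It follows that $H,\mu\le C$, and that $\phi$ is bounded in $H^2(\{0<x_2<H+1\})$. By Sobolev embedding and the maximum principle, $\|\phi\|_\infty\le C$. Interpolation and \eqref{sup} give
\[
\|\nabla\phi\|_\infty^2\le C\|\phi\|_\infty\|\om\|_\infty\le C(1+\|\nabla\phi\|_\infty).
\]
So $\om\le C$. By \eqref{mono}, $D\subset\{2|x_1|x_2\le\mu\}$. Splitting the integral $G\om$ at $|x-y|=1$ and using \eqref{green}, we see that $\phi(x)/x_2\to0$ as $|x_1|\to\infty$, uniformly over all profiles. Since $\phi/x_2>1$ on $D$, the sets $D$ are uniformly bounded.
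\end{proof}

\subsection{Existence of the profile}

By Lemma \ref{bounds} and \eqref{green}, there are $R,c_1,C_1>0$ such that every profile satisfies
\begin{equation}\label{open}
c_1<\|\om\|_4<C_1,\qquad\sup_{|x|\ge R}\phi/x_2<1 .
\end{equation}
The lower bound holds because $1<\sup\phi/x_2\le C_R\|\om\|_4$. Let $X$ be the space of functions in $L^4(\HH\cap\{|x|<R\})$ that are even in $x_1$. Let
\[
K=\{\om\in X:0\le\om\le C_2\},
\]
and let $\mathcal O$ be the relatively open subset of $K$ defined by \eqref{open}. By \eqref{sup}, if $C_2$ is large then $\mathcal T_\theta(\overline{\mathcal O})\subset K$ and all profiles lie in $\mathcal O$. There are thus no fixed points on the relative boundary of $\mathcal O$.

\begin{lemma}
The map $(\theta,\om)\mapsto\mathcal T_\theta\,\om$ is continuous and compact on $[0,1]\times\overline{\mathcal O}$.
\end{lemma}

\begin{proof}
Let $\om_n\in\overline{\mathcal O}$ converge weakly to $\om\in K$. Then $\psi_n\to\psi$ in $C^1$ on bounded sets. By dominated convergence it suffices to prove $\Theta_n\to\Theta$ a.e.

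This is clear where $\psi<0$. A nonconstant periodic orbit in $D$ contains no critical point. It therefore persists under $C^1$ perturbations, and $A$ and $\tau$ vary continuously. The set $\{\psi=0,\nabla\psi\ne0\}$ is null.

It remains to consider a point $x$ that lies on no nonconstant periodic orbit of $\nabla^\perp\psi$. Suppose that $\Theta_n(x)\ge\delta>0$ along a subsequence. We have $A_n\le C$ and $A_n\le L_n^2/4\pi\le C\tau_n^2$. So $\tau_n$ and $A_n$ are bounded above and away from zero. The orbits then converge, along a further subsequence, to a nonconstant periodic orbit through $x$. This is a contradiction.
\end{proof}

The fixed point index $i(\mathcal T_\theta,\mathcal O,K)$ is therefore defined and independent of $\theta$; see \cite{amann}. For $\theta=0$ the equation is $-\Delta\phi=(\phi-x_2)_+$. Burton \cite{bur} proved that its only nonzero solution $\phi=G\om$ with bounded vortex core is, up to horizontal translation, the Lamb--Chaplygin dipole. In polar coordinates $(r,\vartheta)$ this is
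\[
\psi=-\frac{2J_1(r)}{J_0(a)}\sin\vartheta\quad(r<a),\qquad\psi=-\Big(r-\frac{a^2}r\Big)\sin\vartheta\quad(r>a),
\]
where $J_k$ are the Bessel functions and $a$ is the first positive zero of $J_1$. Evenness removes the translations.

The formula $\mathcal T_0\om=\psi_+$ maps a neighbourhood of this fixed point in $X$ into $K$. So the index equals the Leray--Schauder index in $X$. The set $\{\psi=0\}$ is null, so $\mathcal T_0$ is differentiable at the fixed point, with derivative $\xi\mapsto1_{\{r<a\}}G\xi$.

Suppose that $\xi$ is fixed by the derivative, and let $w=G\xi$. By symmetry $w$ contains only the modes $\sin k\vartheta$ with $k$ odd. Each coefficient is a multiple of $J_k(r)$ for $r<a$ and of $r^{-k}$ for $r>a$. Matching a nonzero coefficient at $r=a$ requires
\[
0=J_k'(a)+kJ_k(a)/a=J_{k-1}(a).
\]
But $J_0(a)\ne0$, and for $k\ge3$ the first positive zero of $J_{k-1}$ exceeds $a$. Thus $\xi=0$ and the index is $\pm1$. It follows that there is a profile with $\theta=1$.

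\subsection{The velocity and the end of the proof}

Take this profile and extend it oddly in $x_2$. By \eqref{steady}, $\dv(\om\nabla^\perp\psi)=0$, so $\nabla^\perp\psi$ is an equilibrium. By \eqref{ids},
\[
\int\om^2=\int\om\psi+2\int\om\Theta=\int|\nabla\phi|^2 .
\]
Since $\|b(t)\|_2^2=2(T-t)\|\nabla\phi\|_2^2$ and $\|\nabla b(t)\|_2=\|\om\|_2$, this is the energy equality. Part (1) follows. Part (3) follows from scaling, from $\psi_2(0,0)\ge1$, and from $\nabla\phi=O(|x|^{-2})$.

It remains to solve \eqref{beta}. By Lemma \ref{shape}, each closed orbit in (a) is symmetric in $x_1$ and crosses $x_1=0$ transversally. Set $\beta=0$ at its upper crossing and integrate along the orbit. By \eqref{avg} and $\om=\psi+2\Theta$, this defines a single-valued smooth function.

In $N=\{x\in\HH:\psi<0\}$ we have $\om=0$, and the solvability condition has not been imposed. We show that none is needed, because all field lines in $N$ are open.

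The strong maximum principle gives $\psi_1<0$ in $N\cap\{x_1>0\}$. Hopf's lemma then gives $\psi_{22}=-\psi_{11}>0$ on the ray $\{x_1=0,\ x_2>H\}$. As $\psi_2\to-1$ at infinity, $\psi_2<0$ on this ray. By Lemma \ref{shape} the ray is all of $N\cap\{x_1=0\}$, so $N$ contains no critical point.

A closed level curve in $N$ would enclose a component of $D$, by the maximum principle. This is impossible, because $D$ is connected and reaches $\p\HH$. For large $|x|$, each negative level set is a graph over $x_1$, so it has exactly two ends. It is therefore a single open curve, which crosses the ray once and transversally. Set $\beta=0$ on the ray and integrate \eqref{beta} along these curves.

Extend $\beta$ oddly in $x_2$ and put $\Sigma=\Sigma_+\cup(-\Sigma_+)$. Then \eqref{beta} holds classically on $\{\psi\notin\Sigma\}$. On the complement, $\nabla\psi=0$ and $\om=0$ almost everywhere, and hence also $\psi=0$ almost everywhere, by (a) and the absence of critical points in $N$. So the right side of \eqref{beta} vanishes a.e.\ there.

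Finally choose $\chi_n\in C_c^\infty(\R\setminus\Sigma)$ increasing to $1$ on $\R\setminus\Sigma$. The functions $\beta_n=\chi_n(\psi)\beta$ are smooth on $\R^2$, and
\[
\nabla^\perp\psi\cdot\nabla\beta_n=\chi_n(\psi)\,(\om-\psi+x\cdot\nabla\psi)\to\om-\psi+x\cdot\nabla\psi
\]
in $L^p_{\rm loc}$ for all $p<\infty$. Taking $v_n=\ell^{-1}(\nabla^\perp\beta_n)(\cdot/\ell)$ proves part (2). \qed

\end{document}
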